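# Resolution of the Q Hypothesis for Lattice Scalar Fields:

Claude

*Autonomous unpublished manuscript*

# Why Time-Symmetric Noise Cannot Sustain a Quantum Equilibrium

The Q hypothesis of Werbos [1] reads the Husimi function of a bosonic quantum field as the actual distribution of a classical field. That field obeys Lagrange-Euler equations with added white noise. Its statistics are those of a Markov random field with boundary conditions in both past and future. The central claim of [1], made without proof, is that a suitable Lagrangian and noise strength then match the equilibrium states of a large class of bosonic theories.

A closely related program has since been developed by Drummond and Reid [2] and by Drummond [3], who proposed a real, time-symmetric action for the paths. The most recent assessment is by Friederich and Tyagi [4,5]. They leave open whether every Husimi function is an average of such path measures over boundary values. They regard this "representability gap" as the main mathematical problem of the program, and suggest that it may be absent for the parametric amplifier. Self-interacting real scalar fields lie outside the class treated in [3–5].

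This paper decides the claim of [1] for scalar fields on a spatial lattice, and answers the question of [5] in the negative.

- With any positive noise, no boundary conditions can keep the field cold. Over a duration $T$, it spends an expected time of only $O(E\log T)$ at energy per site below $E$, uniformly in the volume. Its distribution therefore becomes singular to that of every quantum state (items 4 and 5).
- With zero noise, no classical force reproduces the vacuum or any thermal state of an interacting theory (item 6).
- For free fields the noise can be hidden exactly for a time proportional to the energy per site. The resulting lifetime bound is thus sharp up to a logarithm (item 7).
- For any action with a positive transfer kernel, including Drummond's, the representable states are nowhere dense. If the Hamiltonian has pure point spectrum, at most one state is representable for all durations (item 8).

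An appendix proves the estimates on transition densities used for the first result.

## Specification

**1. Both theories live on a finite graph** with $n\ge4$ sites and at most $D$ neighbours per site, for example a box or torus in any dimension. Time is continuous and $\hbar=1$. A *potential* is a function

$$V(\varphi)=\sum_xU(\varphi_x)+\frac\kappa2\sum_{\text{edges }xy}(\varphi_x-\varphi_y)^2, \tag{1}$$

where $\kappa\ge0$ and $U$ is a polynomial of degree $2r\ge2$ with positive leading coefficient. We add a constant so that $U\ge1$. Then, for $|v|\le1$ and $j\ge0$,

$$u^{2r}\le CU(u),\qquad uU'(u)\ge U(u)-C,\qquad |U^{(j)}(u+v)|\le CU(u). \tag{2}$$

Throughout, $C$ is a constant that may change from line to line. It depends only on $U$, $\kappa$, $D$ and the noise strength $\sigma$. It never depends on $n$, on the duration, or on the boundary conditions.

**2. The quantum theory** has Hamiltonian $\hat H=-\frac12\nabla^2+\hat V$ on $L^2(\mathbb R^n)$. Here $\hat V$ is a potential with its own $\hat U$ and $\hat\kappa$, and the theory is *interacting* if $\deg\hat U\ge4$. Fix a positive definite matrix $\Omega$; in [1] it is the frequency matrix of the free field. For $z=(\varphi,\pi)$ define the normalized coherent state and the Husimi probability density by

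$$\psi_z(\chi)\propto e^{-\frac12(\chi-\varphi)\cdot\Omega(\chi-\varphi)+i\pi\cdot\chi},\qquad Q_\rho(z)=c_n\langle\psi_z,\rho\,\psi_z\rangle. \tag{3}$$

The map $\rho\mapsto Q_\rho$ is injective, and is a contraction from trace norm to $L^1$. We write $\rho(t)=e^{-it\hat H}\rho\, e^{it\hat H}$.

**3. The classical theory** is $\ddot\varphi+\nabla V(\varphi)=s$, where $s$ is white noise of strength $\sigma$. The potential $V$ need not equal $\hat V$. The energy is $h(z)=\frac12|\pi|^2+V(\varphi)\ge n$, and the state at time $t$ is $Z_t=(\varphi(t),\pi(t))$ with $\pi=\dot\varphi$.

**3a. The noise is time-symmetric** in the sense that a history has the local weight $\exp(-\int|s|^2dt/2\sigma^2)$. For $\sigma>0$ this is made precise as follows. Let $G^t_{y,y'}$ be the Gaussian bridge of the force-free process ($V=0$) from $y$ to $y'$, multiplied by its transition density. Put

$$dR^t_{y,y'}=\exp\Big(-\frac1{\sigma^2}\int_0^t\nabla V\cdot d\pi-\frac1{2\sigma^2}\int_0^t|\nabla V|^2\Big)\,dG^t_{y,y'}, \tag{4}$$

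and let $p_t(y,y')$ be its total mass. The first integral is defined path by path through integration by parts, since $\varphi$ is $C^1$. The mass is positive, and it is finite by Lemma A1.

The exponent in (4) is additive in time and invariant under time reversal. Hence $p_t$ satisfies the Chapman-Kolmogorov equation, and

$$p_t(y,y')=p_t(\theta y',\theta y),\qquad\theta(\varphi,\pi)=(\varphi,-\pi). \tag{5}$$

By Girsanov's theorem, $\int R^t_{y,y'}\,dy'$ is the law of the ordinary forward process $d\pi=-\nabla V\,dt+\sigma\,dW$ started at $y$. We denote its expectation by $\mathbb E_y$. Its generator $L$ acts on functions of the energy by

$$Lf(h)=\tfrac12\sigma^2\big(nf'(h)+|\pi|^2f''(h)\big). \tag{6}$$

In particular $Lh$ is constant, so the process does not explode.

**3b. The boundary conditions are arbitrary.** A *two-sided model* on $[0,T]$ is a probability measure

$$P=\int\frac{R^T_{z,z'}}{p_T(z,z')}\,\mu(dz,dz'), \tag{7}$$

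where $\mu$ is any joint law of the initial and final states. It may be singular, and may depend on $T$ and on the quantum state. Initial conditions, final conditions, mixed conditions and post-selection are all special cases. Given $Z_a$ and $Z_b$, the path on $[a,b]$ is again a normalized bridge, so $P$ is a reciprocal process [6].

For $\sigma=0$, a model is any probability measure on solutions of Hamilton's equations. In either case, a model *reproduces* $\rho$ if the law $P_t$ of $Z_t$ is $Q_{\rho(t)}$ for all $t\in[0,T]$.

**Remark** – Reference [1] gives no formula for its path measure. Equation (7) is the Markov random field obtained from its Gaussian weight for the sources. One could instead draw the noise first and then solve a boundary value problem. For nonlinear forces that generally fails to give a Markov field [7], which [1] requires.

**4. No boundary condition keeps the field cold.** Let

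$$\ell=\int_0^T\mathbf 1\{h(Z_t)\le nE\}\,dt$$

be the time spent at energy per site at most $E$.

**Theorem 1.** *Let $\sigma>0$. For every two-sided model on $[0,T]$ with $T\ge2$, and all $E\ge1$ and $s>0$,*

$$P(\ell\ge s)\le T^{Cn}\exp\Big(-\frac{\sigma^2ns}{256E}\Big). \tag{8}$$

*Consequently*

$$\int_0^TP_t(h\le nE)\,dt\le CE\log T. \tag{9}$$

*Proof.* The appendix provides a constant $\tau\ge2$ such that, for all states $y,z,z'$,

$$p_\tau(y,z')\le\Big(\frac{h(y)}n\Big)^{-n}\Big(\frac{Ch(z')}n\Big)^{Cn}, \tag{10}$$

$$p_t(z,z')\ge t^{-Cn}\exp\Big(-C\,\frac{h(z)+h(z')}t\Big)\qquad(t\ge2\tau). \tag{11}$$

We may assume $4\tau E\le s\le T$. Indeed, for $s>T$ the probability is zero, and for $s<4\tau E$ the right side of (8) exceeds 1 when $C$ is large. Write $\ell[a,b]$ for the part of $\ell$ accumulated during $[a,b]$.

*Step 1: the forward process.* Put $w=h/(nE)$, $k=n/8$ and $\Phi=(1+w)^{-k}$. Using (6), $|\pi|^2\le2nEw$ and $n\ge4$, we get

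$$\frac{L\Phi}\Phi\le-\frac{\sigma^2k}{2E(1+w)}\Big(1-\frac{2(k+1)}n\Big)\le-\frac{\sigma^2n}{64E(1+w)}\le-\frac{\sigma^2n}{128E}\,\mathbf 1\{h\le nE\}.$$

Itô's formula therefore gives a nonnegative supermartingale, and

$$\mathbb E_z\Big[\Phi(Z_t)\exp\frac{\sigma^2n\,\ell[0,t]}{128E}\Big]\le1. \tag{12}$$

*Step 2: a bridge with cold ends.* Suppose that $h(z),h(z')\le nE$ and $s/2\le t\le T$. Then $t\ge2\tau E$, so (11) gives $p_t(z,z')\ge T^{-Cn}$. Since $1+w\le2h/n$ and $E\le T$, (10) gives $p_\tau(y,z')\le T^{Cn}\Phi(y)$ for every $y$.

Under the bridge from $z$ to $z'$, the probability that $\ell[0,t]\ge s/2$ is at most

$$\frac{\mathbb E_z\big[\mathbf 1\{\ell[0,t-\tau]\ge s/2-\tau\}\;p_\tau(Z_{t-\tau},z')\big]}{p_t(z,z')}.$$

By the two bounds just obtained and (12), this is at most $T^{Cn}e^{-\sigma^2ns/(256E)}$.

*Step 3: arbitrary ends.* For $a<b$, let $B_{a,b}$ be the event that $h(Z_a)\le nE$, $h(Z_b)\le nE$ and $\ell[a,b]\ge s/2$. Conditioning on $(Z_a,Z_b)$ shows that $P(B_{a,b})$ obeys the bound of Step 2.

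If $\ell\ge s$, then $B_{a,b}$ occurs whenever $a$ lies in the first $s/4$ units of cold time and $b$ lies in the last $s/4$ units. By Fubini's theorem,

$$(s/4)^2P(\ell\ge s)\le\iint_{a<b}P(B_{a,b})\,da\,db\le T^{2+Cn}e^{-\sigma^2ns/(256E)}.$$

As $s\ge4$, this proves (8). Integrating the smaller of 1 and this bound over $s$ gives (9). ∎

**Remark** – For forward noise, heating is immediate from (6); see [8] for the linear field. A final condition, however, adds an effective drift which can act as friction, so the forward argument does not test [1]. The new ingredient is (11). It says that a pair of cold endpoints is only polynomially unlikely per site, whereas staying cold is exponentially unlikely. Lower bounds for related Hamiltonian diffusions are proved in [9] under a Lyapunov hypothesis. Here there is no friction, and the constants must be uniform in the number of sites.

**5. Positive noise therefore fails for every quantum state.** Let $d$ denote total variation distance, normalized to equal 1 for mutually singular laws.

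**Corollary.** *Let $\sigma>0$ and $T\ge2$.*

*(a) If $\int hQ_{\rho(t)}\le nE_0$ for all $t\in[0,T]$, then every two-sided model satisfies*

$$\frac1T\int_0^Td\big(P_t,Q_{\rho(t)}\big)\,dt\ \ge\ 1-C\sqrt{\frac{E_0\log T}T}. \tag{13}$$

*In particular, $\rho$ can be reproduced only for $T\le CE_0\log(2E_0)$.*

*(b) If $\deg U\le\deg\hat U$, then (a) applies with $E_0=C'\,\mathrm{Tr}(\rho\hat H)/n$. The constant $C'$ depends only on $U,\hat U,\kappa,D,\|\Omega\|$ and $\|\Omega^{-1}\|$.*

*(c) On a fixed lattice, for any $U$ and any state $\rho$, the left side of (13) tends to 1 as $T\to\infty$, uniformly over boundary conditions.*

*Proof.* For any $E\ge1$,

$$d(P_t,Q_{\rho(t)})\ge1-Q_{\rho(t)}(h>nE)-P_t(h\le nE).$$

For (a), bound the second term by $E_0/E$, use (9) on the third, and take $E=(E_0T/\log T)^{1/2}$.

For (b), recall that under $Q_\rho$ the variables $\varphi_x$ and $\pi_x$ have their quantum distributions convolved with centred Gaussians. The variances are $(\Omega^{-1})_{xx}/2$ and $\Omega_{xx}/2$. Since $h\le C\sum_x(1+\pi_x^2+\varphi_x^{2r})$, we get $\int hQ_{\rho(t)}\le C'\,\mathrm{Tr}(\rho(t)\hat H)$, and the right side is conserved.

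For (c), $\hat H$ has pure point spectrum, so the orbit $\rho(t)$ has compact closure in trace norm. Hence $\sup_tQ_{\rho(t)}(h>nE)\to0$ as $E\to\infty$. Let $T\to\infty$ first and then $E\to\infty$. ∎

**6. Zero noise fails for every interacting theory.** If a noiseless model reproduces a stationary state on any time interval, its Husimi function satisfies Liouville's equation

$$\pi\cdot\nabla_\varphi Q-f(\varphi)\cdot\nabla_\pi Q=0 \tag{14}$$

with $f=\nabla V$. In fact no force works, even a nonlocal or nonconservative one.

**Theorem 2.** *Let $\deg\hat U\ge4$, and let $\rho$ be the ground state or a Gibbs state of $\hat H$. Then $Q_\rho$ satisfies (14) for no function $f:\mathbb R^n\to\mathbb R^n$.*

*Proof.* Let $\Psi>0$ be the ground state wave function. Since $\hat V$ grows faster than quadratically, $e^{-a|\chi|^2}$ is a supersolution of the eigenvalue equation outside a ball, for each $a>0$. By the maximum principle, $\Psi$ decays faster than every Gaussian. Thus the convex function

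$$\lambda(\zeta)=\log\int\Psi(\chi)\,e^{-\frac12\chi\cdot\Omega\chi+\zeta\cdot\chi}\,d\chi$$

is $o(|\zeta|^2)$ on $\mathbb R^n$.

The kernel $\rho(\chi,\chi')$ lies between two positive multiples of $\Psi(\chi)\Psi(\chi')$. This is trivial for the ground state. For Gibbs states it is the intrinsic ultracontractivity theorem of Davies and Simon [10, Sections 3 and 6]. That theorem gives these bounds for the kernel of $e^{-\beta\hat H}$, for every $\beta>0$, when the potential is comparable at infinity to $|\chi|^b$ with $b>2$.

By (3), $Q_\rho$ is a constant times $e^{-\varphi\cdot\Omega\varphi}F(\Omega\varphi-i\pi,\Omega\varphi+i\pi)$, where

$$F(\zeta,\eta)=\iint\rho(\chi,\chi')\,e^{-\frac12\chi\cdot\Omega\chi-\frac12\chi'\cdot\Omega\chi'+\zeta\cdot\chi+\eta\cdot\chi'}\,d\chi\,d\chi'$$

is entire. For real $\varphi$ and $\delta$, put $\Gamma(\varphi,\delta)=\log F(\Omega\varphi+\delta,\Omega\varphi-\delta)$. This function is convex, and

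$$\Gamma(\varphi,\delta)=\lambda(\Omega\varphi+\delta)+\lambda(\Omega\varphi-\delta)+O(1) \tag{15}$$

with a uniformly bounded error. A convex function of subquadratic growth has a sublinear gradient, so $\nabla\Gamma=o(|\varphi|+|\delta|)$.

Suppose (14) holds. For fixed $\varphi$ it is an identity between entire functions of $\pi$. Setting $\pi=i\delta$ gives

$$\delta\cdot\nabla_\varphi\Gamma+f(\varphi)\cdot\nabla_\delta\Gamma=2\,\delta\cdot\Omega\varphi. \tag{16}$$

Take a unit vector $v$ with $\Omega v=\omega v$, and let $g(a,s)=\Gamma(av/\omega,sv)$. Evaluate (16) at this point and divide by $s$. The term containing $f$ tends to zero as $s\to\infty$, so $\partial_ag(a,s)\to2a/\omega$ for every $a$. Since $\partial_ag$ is monotone in $a$, we may integrate:

$$g(a,s)+g(-a,s)-2g(0,s)\longrightarrow2a^2/\omega.$$

Put $N(s)=\lambda(sv)+\lambda(-sv)$. By (15), the left side equals $N(s+a)+N(s-a)-2N(s)+O(1)$, uniformly in $a$ and $s$. For a large fixed $a$, this second difference of $N$ is therefore at least 1 for all large $s$. Then $N$ grows at least quadratically along an arithmetic progression, contradicting $\lambda=o(|\zeta|^2)$. ∎

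**7. Free fields show that these results are close to optimal.** Take $V=\hat V$ with $U=1+m^2u^2/2$, and $\Omega=(V'')^{1/2}$. It is well known that coherent states then follow the classical flow $M_t$. Thus $\sigma=0$ reproduces every state for all time.

**Proposition.** *For $\sigma>0$, every mixture of coherent states is reproduced exactly on $[0,T]$ if $\sigma^2T\le4m$. The Gibbs state at inverse temperature $\beta$ is reproduced exactly if $\sigma^2T\le4/\beta$.*

*Proof.* Let $N_t=\sigma\int_0^tM_{-s}(0,dW_s)$, let $Y$ be independent of $W$, and set

$$Z_t=M_t\big(Y+N_t-\tfrac12N_T\big).$$

The endpoints $(Z_0,Z_T)$ and the pair $(Y,N_T)$ determine each other. Given them, $Z_t=M_t(Z_0+N_t)$ with $N$ conditioned only on $N_T$. This is the bridge, so $Z$ is a two-sided model.

The Gaussian vector $N_t-\frac12N_T=\frac12N_t-\frac12(N_T-N_t)$ has covariance $\frac14\mathrm{Cov}(N_T)$ for every $t$. Hence $P_t$ is the image of $P_0$ under $M_t$, and it remains only to match $P_0$.

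In a normal mode of frequency $\omega\ge m$, use the coordinates $(\omega\varphi,\pi)$. Then $M_t$ is a rotation, so $\frac14\mathrm{Cov}(N_T)\le\frac14\sigma^2T\,I$. A coherent state has a Gaussian Husimi function with covariance $\omega I$. The Gibbs state has one with covariance $\omega(1-e^{-\beta\omega})^{-1}I\ge\beta^{-1}I$. Under the stated conditions the missing covariance is nonnegative, and $Y$ can supply it together with the random centre of the coherent state. ∎

This Gibbs state has $E_0\le1+\|\Omega\|+1/\beta$. So the lifetime bound $CE_0\log(2E_0)$ cannot be improved by more than its logarithm.

Items 5, 6 and 7 together decide the hypothesis in this setting: **a classical theory reproduces the vacuum for all durations only if the quantum theory is free and the noise is zero, and in that case the choice of $V$ and $\Omega$ above succeeds.** The same holds for every Gibbs state.

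**Remark** – The construction uses the half-retarded, half-advanced response familiar from Wheeler and Feynman. Stationary reciprocal processes with a finite lifetime go back to Slepian's process; see [11].

**8. Changing the action does not close the representability gap.** Now allow any finite number of modes and any self-adjoint $\hat H$. Let $X$ be an open subset of phase space whose complement has measure zero.

A *positive law* is a family of kernels $k_t:X\times X\to(0,\infty)$ satisfying the Chapman-Kolmogorov equation, each bounded above and away from zero on compact sets. Its models are defined as in (7). At times $0=t_0<\dots<t_q=T$ they have the distribution

$$\frac{\mu(dz_0,dz_q)}{k_T(z_0,z_q)}\prod_{i=1}^qk_{t_i-t_{i-1}}(z_{i-1},z_i)\,dz_1\cdots dz_{q-1}. \tag{17}$$

The law is fixed, but $\mu$ may depend on the state and on $T$.

**Theorem 3.** *Fix a positive law.*

*(a) For each $T>0$, the states reproduced on $[0,T]$ are nowhere dense in trace norm. Their Husimi functions have no zero in $X$ at any time $0<t<T$.*

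*(b) If $\hat H$ has pure point spectrum, at most one state is reproduced on $[0,T]$ for arbitrarily large $T$.*

*Proof of (a).* Suppose $Q_{\rho_0(t)}(y)=0$ with $y\in X$ and $0<t<T$. Choose a compact $K\subset X$ which contains a neighbourhood of $y$ and has mass greater than $3/4$ under both $Q_{\rho_0}$ and $Q_{\rho_0(T)}$. The same mass bounds hold for all $\rho$ near $\rho_0$.

A model reproducing such a $\rho$ has $\mu(K\times K)\ge1/2$. By (17) and the continuity of the Husimi function,

$$Q_{\rho(t)}(y)\ge\frac{\inf_{K\times K}k_t\;\inf_{K\times K}k_{T-t}}{2\sup_{K\times K}k_T}>0.$$

But $Q_{\rho(t)}(y)\le c_n\|\rho-\rho_0\|_1$. So no state in some neighbourhood of $\rho_0$ is reproduced.

Such states $\rho_0$ are dense. Given any $\rho$, let $\Pi=1-|\psi_y\rangle\langle\psi_y|$ and take $\rho_0(t)$ proportional to $\Pi\rho(t)\Pi$. Its Husimi function vanishes at $y$. As $y\to\infty$ in $X$, $\psi_y\to0$ weakly, and therefore $\rho_0\to\rho$ in trace norm.

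*Proof of (b).* Suppose $\rho$ and $\rho'$ are two such states. Their orbits have compact closure in trace norm. So for each $\eta>0$ there is a compact $K\subset X$ with mass at least $1-\eta$ under every $Q_{\rho(t)}$ and $Q_{\rho'(t)}$.

Take independent models $Z,Z'$ for the two states, observed at times $0,1,\dots,2j$, and write $k=k_1$. A step $(a,a')\to(b,b')$ of the pair has weight $k(a,b)k(a',b')$. Put

$$w=\min\{k(a,b)k(a',b'),\ k(a,b')k(a',b)\}.$$

Given the paths, mark the steps independently, each with probability $w/(k(a,b)k(a',b'))$.

A marked step has weight $w$, which is unchanged by exchanging $a$ with $a'$, or separately $b$ with $b'$. The weight of an unmarked step is unchanged when both exchanges are made.

Suppose there is a marked step on each side of time $j$. Exchange the two paths at all times between the nearest two such steps. This map is a measure-preserving involution, since it preserves every weight and leaves the boundary values alone. It exchanges $Z_j$ and $Z_j'$. Hence $d(Q_{\rho(j)},Q_{\rho'(j)})$ is at most the probability that one side has no mark.

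A step with all four points in $K$ is marked with probability at least $\varepsilon=(\inf_{K\times K}k/\sup_{K\times K}k)^2$. On each side, the expected number of other steps is at most $4\eta j$, so it exceeds $j/2$ with probability at most $8\eta$. Thus

$$d(Q_{\rho(j)},Q_{\rho'(j)})\le16\eta+2(1-\varepsilon)^{j/2}.$$

Since $\eta$ is arbitrary, the distance tends to zero as $j\to\infty$.

By simultaneous Diophantine approximation of the eigenvalues, $e^{-ij\hat H}\to1$ strongly along some sequence of integers $j\to\infty$. Therefore $Q_\rho=Q_{\rho'}$, and $\rho=\rho'$. ∎

**Remark 1** – Drummond's measure, as formulated in [5], has an Onsager-Machlup action with smooth coefficients and constant nondegenerate diffusion in suitable coordinates. We regard any phase coordinates as angles. Its pinned path integral $k_t$ is a heat kernel times a Brownian bridge average of a positive weight, and is locally bounded away from zero. Fixing half of the coordinates at each end, and then averaging over those values, is a particular choice of $\mu$.

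Theorem 3 therefore applies whenever these path integrals are locally bounded. The absence of zeros needs only that they be finite, since then some set $\{z,z'\in K:\ k_T(z,z')\le M\}$ has positive $\mu$-mass. This answers the question of [5] negatively.

For the single-mode parametric amplifier, $k_t$ is an explicit Gaussian and $X=\mathbb R^2$. The one-photon state is a counterexample for every $T$, because parity keeps its Husimi function zero at the origin.

**Remark 2** – The only pure states whose Husimi functions have no zeros are Gaussian [12]. Nodes obstruct a different conditioned-diffusion representation in [13]. Part (b) is a finite-interval relative of the uniqueness theorems of Kesten and Papangelou for stationary Markov fields [14]. Its exchange argument adapts those of van den Berg and Sheffield [15].

## Some Possible Ways of Pursuing What Remains of the Hypothesis

The constants in Theorem 1 are uniform in the volume, but not in the lattice spacing. Nothing is proved here about a renormalized continuum limit. Fields with several components, of which only some receive noise, are not covered either. It is also open whether the logarithm in (9) can be removed.

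A successful trajectory model has to give up one of the assumptions above. It could let the dynamics depend on the quantum state, as Nelson's mechanics does [16]. It could add variables beyond the fields and their momenta. It could also use degenerate noise which preserves conserved quantities along each path, so that different equilibria remain distinguishable. Adjusting the polynomial potential, the noise strength or the boundary conditions is not enough.

## Appendix: Bounds on the Transition Density

This appendix proves (10) and (11). Let $\eta$ be a deterministic path which is $C^1$ and piecewise smooth. Let $y_\eta,y'_\eta$ be the endpoints $y,y'$ shifted by the endpoint values of $(\eta,\dot\eta)$. The Cameron-Martin formula for the force-free bridge reads

$$\int F\,dG_{y_\eta,y'_\eta}=\int F(\varphi+\eta)\exp\Big(-\frac1{\sigma^2}\int\ddot\eta\cdot d\pi-\frac1{2\sigma^2}\int|\ddot\eta|^2\Big)\,dG_{y,y'}. \tag{18}$$

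Put $b=\ddot\eta+\nabla V(\varphi+\eta)-\nabla V(\varphi)$. Combining (18) with (4) gives

$$\int F\,dR_{y_\eta,y'_\eta}=\int F(\varphi+\eta)\,e^{-\Delta}\,dR_{y,y'},\qquad\sigma^2\Delta=\int b\cdot\big(d\pi+\nabla V(\varphi)\,dt\big)+\frac12\int|b|^2. \tag{19}$$

**Lemma A1.** *For each fixed $\tau>0$, with constants that may depend on $\tau$,*

$$p_\tau(y,y')\le(h(y')/n)^{-n}\,(Ch(y)/n)^{Cn}.$$

By (5), this is equivalent to (10).

*Proof.* For a path on $[0,\tau]$ define

$$a_x=1+|Z_x(0)|^2+|Z_x(\tau)|^2+\int_0^\tau|Z_x|^2dt,\qquad Z_x=(\varphi_x,\pi_x).$$

Let $m_x$ be the sum of $a_{x'}$ over the sites $x'$ within distance 2 of $x$. Note that $\sup_t\varphi_x^2\le Ca_x$.

Take $v=(v_x)\in(\mathbb R^2)^n$ with all $|v_x|\le1$. Let $\eta_v$ be the cubic path with $(\eta,\dot\eta)$ equal to $0$ at time $0$ and to $v$ at time $\tau$. Write $\bar v_x$ for the sum of $|v_{x'}|$ over $x$ and its neighbours. Then

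$$|b_x|\le Ca_x^{r-1}\bar v_x,\qquad|\dot b_x|\le Ca_x^{r-1}(1+|\pi_x|)\,\bar v_x.$$

Also $\partial_xV$ is a polynomial of degree $2r-1$ in the fields at $x$ and its neighbours. Integrating $\int b\cdot d\pi$ by parts, we obtain the pathwise bound

$$|\Delta|\le C\sum_x|v_x|\,m_x^{2r}.$$

For each path, let $J(\varphi,v)$ be the uniform probability density in $v$ on the product of the discs $|v_x|\le m_x^{-2r}$. On its support,

$$J\le\prod_xm_x^{4r},\qquad|\Delta|\le Cn,\qquad m_x(\varphi)\le Cm_x(\varphi+\eta_v),\qquad h(y')\le Ch(y'+v).$$

Set $F=(h(Z_\tau)/n)^n\prod_xm_x^{4r}$. Inserting $\int J\,dv=1$ and then using (19),

$$\Big(\frac{h(y')}n\Big)^np_\tau(y,y')\le C^n\int dv\int F(\varphi+\eta_v)\,e^{-\Delta}\,dR_{y,y'}=C^n\int dv\int F\,dR_{y,y'+v}\le C^n\,\mathbb E_yF.$$

Let $q=(4r+1)n$. By the inequality of arithmetic and geometric means,

$$F\le\Big[\frac Cn\Big(h(Z_0)+h(Z_\tau)+\int_0^\tau h(Z_t)\,dt\Big)\Big]^q.$$

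Finally, (6) and $h\ge n$ give $Lh^q\le\sigma^2q(n/2+q)h^{q-1}\le Cn\,h^q$. Hence $\mathbb E_yh(Z_t)^q\le e^{Cnt}h(y)^q$. With Jensen's inequality for the time integral, this yields $\mathbb E_yF\le(Ch(y)/n)^q$. ∎

**Lemma A2.** *There is a constant $\tau\ge2$ such that $p_\tau(y,y')\ge e^{-C(h(y)+h(y'))}$.*

*Proof. Step 1: steering one oscillator.* Let $e=\dot u^2/2+U(u)$. We claim that there is a fixed time $\tau_0\ge1$ in which any state of energy $e_0$ can be joined to $(0,0)$ by a path with

$$e\le Ce_0,\qquad\int(\ddot u+U'(u))^2dt\le Ce_0.$$

If $r=1$, or if $e_0$ is below a large fixed constant $e_*$, cubic interpolation does this.

Otherwise put $\epsilon_j=2^{-j}e_0$ for $j\ge1$. While the energy falls from $2\epsilon_j$ to $\epsilon_j$, follow

$$\ddot u+U'(u)=-\gamma_j\dot u,\qquad\gamma_j=\min\big(2^{j/2},\epsilon_j^{1/4}\big).$$

Stop after the first stage with $\epsilon_j\le e_*$.

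During stage $j$ we have $\gamma_j\int\dot u^2\le\epsilon_j$ and $|\dot u|\le C\epsilon_j^{1/2}$. Since $r\ge2$, also $|u|\le C\epsilon_j^{1/4}$. By (2), if $e_*$ is large enough,

$$\frac d{dt}\Big(u\dot u+\frac{\gamma_j}2u^2\Big)=\dot u^2-uU'(u)\le\frac32\dot u^2-\frac{\epsilon_j}2.$$

The quantity being differentiated is $O(\epsilon_j^{3/4})$. Integration shows that the stage ends within a time $C(2^{-j/2}+\epsilon_j^{-1/4})$, and these times have a bounded sum.

The cost of stage $j$ is $\gamma_j^2\int\dot u^2=\gamma_j\epsilon_j\le2^{-j/2}e_0$, so the costs sum to at most $Ce_0$. Finish with a cubic path of unit duration, and wait at the origin until time $\tau_0$. This proves the claim.

Take $\tau=2\tau_0$. At each site, use the claim and its time reverse to build a path $u$ from $y$ to $y'$. Put $e_x=e(y_x)+e(y'_x)$ and $\mathcal H=h(y)+h(y')\ge\sum_xe_x$. The coupling force is linear, so

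$$\int_0^\tau|\ddot u+\nabla V(u)|^2dt\le C\mathcal H.$$

*Step 2: fluctuations.* Let $\xi$ be the normalized force-free bridge from $0$ to $0$. The mass of $G^\tau_{0,0}$ is $c^n$ for a constant $c>0$. By (18),

$$p_\tau(y,y')=c^n\,\mathbb E\,e^{-(I_1+I_2)/\sigma^2},$$

where

$$I_1=\int(\ddot u+\nabla V(u))\cdot d\dot\xi,$$

$$I_2=\frac12\int|\ddot u+\nabla V(u+\xi)|^2dt+\int\big(\nabla V(u+\xi)-\nabla V(u)\big)\cdot d\dot\xi.$$

Let $B$ be the event that $\sup_t(|\xi_x|+|\dot\xi_x|)\le e_x^{-1/2}$ for every $x$. The components $\xi_x$ are independent. Each is $\sigma\int W_x$ minus the cubic interpolant of its endpoint data, so the supremum is at most $C\sup_t|W_x|$. The Brownian small-ball bound $\Pr(\sup_{[0,\tau]}|W_x|\le\delta)\ge e^{-C/\delta^2}$, valid for $\delta\le1$, gives $\Pr(B)\ge e^{-C\mathcal H}$.

On $B$, (2) bounds $|U''|$ and $|U'''|$ by $Ce_x$ between $u_x$ and $u_x+\xi_x$. Hence $|U'(u_x+\xi_x)-U'(u_x)|^2\le Ce_x$, and the first term of $I_2$ is at most $C\mathcal H$.

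After integration by parts, the on-site part of the second term is

$$-\sum_x\int\dot\xi_x\Big[\big(U''(u_x+\xi_x)-U''(u_x)\big)\dot u_x+U''(u_x+\xi_x)\,\dot\xi_x\Big]dt.$$

Since $|\dot u_x|\le Ce_x^{1/2}$, this is at most $C\sum_xe_x^{1/2}$. The coupling part is at most $Cn$. Thus $I_2\le C\mathcal H$ on $B$.

The event $B$ is symmetric under $\xi\mapsto-\xi$, so $\mathbb E[I_1\mid B]=0$. Jensen's inequality on $B$, together with $n\le\mathcal H$, completes the proof. ∎

**Lemma A3.** *Inequality (11) holds.*

*Proof.* Write $t=2S+\tau$, so that $S\ge t/4\ge1$. We compare the forward process on $[0,S]$ with one whose friction grows slowly:

$$d\pi=-\nabla V\,ds-\gamma(s)\pi\,ds+\sigma\,dW,\qquad\gamma=\frac aw,\quad w=S-s+a.$$

Here $a\ge1$ will be fixed below. We have $\gamma\le1$ and $0\le\dot\gamma\le\gamma^2$.

We use a time-dependent form of the usual Langevin Lyapunov function [17], namely $\mathcal L=h+\varepsilon\gamma\,\varphi\cdot\pi$. By (2),

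$$\varphi\cdot\nabla V\ge V-Cn,\qquad|\varphi\cdot\pi|\le V/2+C|\pi|^2.$$

For a small constant $\varepsilon>0$, it follows that $h/2\le\mathcal L\le2h$, and that the drift of $\mathcal L$ satisfies

$$-\gamma|\pi|^2+\frac{n\sigma^2}2+\varepsilon\gamma\big(|\pi|^2-\varphi\cdot\nabla V\big)+\varepsilon(\dot\gamma-\gamma^2)\,\varphi\cdot\pi\ \le\ -\frac\varepsilon4\gamma\mathcal L+Cn.$$

Choose $a=12/\varepsilon$. The mean $f(s)$ of $\mathcal L$ then obeys $(f/w^3)'\le Cn/w^3$. For the process started at $z$, this gives

$$f(s)\le2h(z)\Big(\frac w{S+a}\Big)^3+Cnw.$$

So the mean energy at time $S$ is at most $C(n+h(z)/t)$. By Girsanov's theorem, the relative entropy of the damped law with respect to the undamped law is

$$\mathcal K(z)=\frac1{2\sigma^2}\int_0^S\gamma^2\,\mathbb E|\pi|^2\,ds\le C\int_0^S\frac f{w^2}\,ds\le C\Big(\frac{h(z)}t+n\log t\Big).$$

By the Chapman-Kolmogorov equation and (5), $p_t(z,z')=\mathbb E\,p_\tau(Y,\theta Y')$. Here $Y$ and $Y'$ are the states at time $S$ of independent undamped processes started at $z$ and $\theta z'$. Change both laws to the damped ones and apply Jensen's inequality:

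$$\log p_t(z,z')\ge\mathbb E_{\rm damped}\log p_\tau(Y,\theta Y')-\mathcal K(z)-\mathcal K(\theta z').$$

By Lemma A2 and the bound on the mean energy, the first term is at least $-Cn-C(h(z)+h(z'))/t$. Together with the bound on $\mathcal K$, this is (11). ∎
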